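\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathcal E}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{\Large\textbf{The ground state of the open XXZ chain with diagonal boundary fields and the ordering of its magnetisation sectors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The open XXZ spin chain with arbitrary real anisotropy $\Delta$ and arbitrary real diagonal boundary fields is considered at finite length $N$. The lowest energies of two neighbouring magnetisation sectors are shown to be ordered by an explicit criterion that does not involve $N$. This determines the magnetisation and the degeneracy of the ground state for all parameters and all lengths. For $\Delta\leqslant 0$ and for $\Delta\geqslant 1$, the criterion is established for any two sectors. As an application, a conjecture of Hagendorf and Li\'enardy is proved: their explicit eigenvalue at $\Delta=-\frac12$, which depends on a boundary parameter $x$, is the non-degenerate ground-state eigenvalue on the whole space of states for every $x>0$, and is not the ground-state eigenvalue for any $x<0$.
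\end{abstract}

\section{Introduction}

The subject of this article is the Hamiltonian
\begin{equation}
\label{eqn:H}
H=-\frac12\sum_{j=1}^{N-1}\left(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta\sigma_j^z\sigma_{j+1}^z\right)+p\sigma_1^z+\bar p\sigma_N^z
\end{equation}
of the open XXZ chain with $N\geqslant1$ sites and real parameters $\Delta,p,\bar p$. It conserves the magnetisation, and it has a unique state of lowest energy in each magnetisation sector. To find its ground state, one has to decide which of these energies is the smallest.

This question has remained open even for the parameters
\begin{equation}
\label{eqn:Comb}
\Delta=-\frac12,\qquad p=\frac14-\frac x2,\qquad \bar p=\frac14-\frac1{2x},
\end{equation}
for which one of the energies is known. Hagendorf and Li\'enardy proved \cite[Theorem 1]{HL21} that, for $x>0$,
\begin{equation}
\label{eqn:E0}
E_0=-\frac{3N-1}{4}-\frac{(1-x)^2}{2x}
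\end{equation}
is the lowest eigenvalue in the sector of magnetisation $0$ if $N$ is even, and $\frac12$ if $N$ is odd. At $x=1$, lattice supersymmetry shows that $E_0$ also lies below all other sectors \cite{HL17}. This persists in an unspecified neighbourhood of $x=1$ that may depend on $N$. On numerical grounds, it was suggested in \cite{HL21} that the true range is $0<x<\infty$. The computation of the bipartite fidelity by Hagendorf and Parez \cite{HP22} assumes this statement, and \cite{LW25} lists it as unproved.

We answer the question for all real $\Delta,p,\bar p$ and all $N$. The closest earlier results are of three kinds. First, chains without boundary fields are the subject of the classical arguments of Lieb and Mattis \cite{LM62} and of Affleck and Lieb \cite{AL86}. Second, the Bethe ansatz has been used to describe the ground states of long chains with boundary fields, in particular for $\Delta\leqslant-1$ \cite{KS96,GDT19,PLPAA23,PTLPAA25}. Third, the spectra of different sectors are known to overlap when the fields obey special relations; see \cite{NRG05,WCCZ26} and the references therein. We show that the level crossings of neighbouring sectors occur on one specific branch of these relations and nowhere else.

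Our proofs do not use the Bethe equations. The main tool is a raising operator whose commutator with $H$ is supported on the last site. Up to normalisation, it is one of the generators of the augmented $q$-Onsager algebra considered by Baseilhac and Belliard \cite{BB13}. We combine it with positivity properties of the lowest-energy vectors.

The plan of the article is the following. Section~\ref{sec:Results} states the results. In Section~\ref{sec:X}, we introduce the raising operator and obtain an identity for energy differences. We use it in Section~\ref{sec:Neighbours} to compare neighbouring sectors and to find the ground state. Section~\ref{sec:All} extends the comparison to arbitrary sectors, and Section~\ref{sec:Comb} treats the parameters \eqref{eqn:Comb}. We conclude in Section~\ref{sec:Conclusion}.

\section{The spin-chain ground state}
\label{sec:Results}

\subsection{Notations}

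The Hamiltonian acts on $V^N=(\mathbb C^2)^{\otimes N}$. We label the canonical basis by spin configurations $s=s_1\cdots s_N$, identify $\up=+1$ and $\dn=-1$, and obtain co-vectors by transposition. A configuration is equivalent to the \emph{path} $h=(h_0,\dots,h_N)$ of its heights $h_j=s_1+\dots+s_j$, with $h_0=0$. We also write $h_j$ for the diagonal operator $\sigma_1^z+\dots+\sigma_j^z$. For $\mu=-N/2,-N/2+1,\dots,N/2$, the \emph{sector} $V_\mu$ of magnetisation $\mu$ is spanned by the configurations with $h_N=2\mu$.

An off-diagonal entry of $H$ equals $-1$ if the two configurations differ by the exchange of two neighbouring spins, and it vanishes otherwise. These exchanges connect all configurations of a sector. By the Perron--Frobenius theorem, the lowest eigenvalue $\E_\mu$ of $H$ on $V_\mu$ is therefore simple and has a unit eigenvector $|\phi_\mu\rangle$ with positive components $\phi_\mu(s)$. Both are real-analytic functions of $(\Delta,p,\bar p)\in\mathbb R^3$.

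For $m\geqslant1$, let $J_m$ be the tridiagonal matrix
\begin{equation}
J_m=\begin{pmatrix}
\Delta-2p&-1\\
-1&2\Delta&\ddots\\
&\ddots&\ddots&\ddots\\
&&\ddots&2\Delta&-1\\
&&&-1&\Delta-2\bar p
\end{pmatrix},
\end{equation}
whose rows and columns are labelled by $0,\dots,m$. Let $J_0$ be the $1\times1$ matrix $(-2p-2\bar p)$. For $m\geqslant0$, we define $\kappa_m$ as minus the lowest eigenvalue of $J_m$, and we set $\kappa_{-m}(p,\bar p)=-\kappa_m(-p,-\bar p)$. For example,
\begin{equation}
\label{eqn:Kappa01}
\kappa_0=2(p+\bar p),\qquad \kappa_{\pm1}=p+\bar p\pm R,\qquad R=\sqrt{1+(p-\bar p)^2}-\Delta .
\end{equation}
Reflection of the chain and reversal of all spins give
\begin{equation}
\label{eqn:Sym}
\E_\mu(p,\bar p)=\E_\mu(\bar p,p)=\E_{-\mu}(-p,-\bar p).
\end{equation}
Similarly, $\kappa_m$ is symmetric in $p$ and $\bar p$. We use the convention $\sgn0=0$.

\subsection{Main results}

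\subsubsection*{The special eigenvalue}

Our first theorem removes the restriction to a sector from \cite[Theorem 1]{HL21} and shows that the range $x>0$ is optimal. In its statement, terms $\E_\mu$ with $|\mu|>N/2$ are to be omitted.

\begin{theorem}[Special eigenvalue]
\label{thm:Special}
Let $N\geqslant1$ and let the parameters be given by \eqref{eqn:Comb}.
\begin{enumerate}
\item[(i)] If $x>0$, then $E_0$ is the lowest eigenvalue of $H$ on $V^N$, and it is non-degenerate. For even and odd $N$, respectively, we have
\[
E_0=\E_0<\E_1<\E_{-1}<\E_2<\E_{-2}<\cdots,\qquad
E_0=\E_{1/2}<\E_{-1/2}<\E_{3/2}<\E_{-3/2}<\cdots.
\]
\item[(ii)] If $x<0$, then $E_0$ is not the lowest eigenvalue of $H$. For even and odd $N$, respectively, we have
\[
\E_0=\E_{-1}<\E_1=\E_{-2}<\cdots,\qquad
\E_{-1/2}<\E_{1/2}=\E_{-3/2}<\E_{3/2}=\E_{-5/2}<\cdots.
\]
\end{enumerate}
\end{theorem}

In particular, the fidelity computed in \cite{HP22} is that of the ground state for all $x>0$.

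\subsubsection*{The ordering of the sectors}

Theorem~\ref{thm:Special} is derived from the following statement about general parameters.

\begin{theorem}[Ordering]
\label{thm:Order}
Let $N\geqslant1$, let $\Delta,p,\bar p$ be real, and let $\mu<\nu$ be two magnetisations. The equality
\begin{equation}
\label{eqn:Order}
\sgn(\E_\nu-\E_\mu)=\sgn\kappa_{\mu+\nu}
\end{equation}
holds in each of the following cases:
\[
\text{(i) }\nu=\mu+1,\qquad \text{(ii) }\kappa_{\mu+\nu}=0,\qquad \text{(iii) }\Delta\leqslant0,\qquad \text{(iv) }\Delta\geqslant1.
\]
\end{theorem}

The right-hand side of \eqref{eqn:Order} does not depend on $N$. Hence, the positions of these level crossings have no finite-size corrections.

In two regions, a single number $\delta$ controls the signs of all $\kappa_m$. The first is the \emph{critical region} $|\Delta|<1$. There, we write $\Delta=\cos\gamma$ with $0<\gamma<\pi$ and set
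\begin{equation}
\label{eqn:DeltaCrit}
2p=\sin\gamma\tan\alpha,\quad 2\bar p=\sin\gamma\tan\bar\alpha,\quad |\alpha|,|\bar\alpha|<\frac\pi2,\qquad
\delta=-\frac{\alpha+\bar\alpha}{2\gamma}.
\end{equation}
For $\Delta\geqslant1$, we write $\Delta=\cosh\eta$, $\omega=\sinh\eta$ and $q=\mathrm e^{\eta}$, with $\eta\geqslant0$. The second region is the \emph{domain-wall region}, defined by $\Delta\geqslant1$, $p\bar p<0$ and $|p|,|\bar p|>\omega/2$. There, we set
\begin{equation}
2p=\omega\coth\xi,\quad 2\bar p=\omega\coth\bar\xi,\qquad \delta=\frac{\xi+\bar\xi}{2\eta}
\end{equation}
if $\Delta>1$, and $\delta=1/(4p)+1/(4\bar p)$ if $\Delta=1$. Proposition~\ref{prop:Delta} shows that $\sgn\kappa_m=\sgn(m-2\delta)$ in both regions. Thus, \eqref{eqn:Order} states that the sector whose magnetisation is closer to $\delta$ has the lower energy.

\subsubsection*{The phase diagram}

The ground-state eigenspace of $H$ has the basis $\{|\phi_\mu\rangle:\mu\in G\}$, where $G$ is the set of magnetisations that minimise $\E_\mu$. The next theorem gives $G$ for all parameters.

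\begin{theorem}[Phase diagram]
\label{thm:Phase}
Let $N\geqslant1$.
\begin{enumerate}
\item[(i)] In the critical and domain-wall regions, $G$ consists of the one or two elements of $\{-N/2,\dots,N/2\}$ that are closest to $\delta$.
\item[(ii)] Let $\Delta\leqslant-1$. For odd $N$, we have $G=\{-\frac12\sgn(p+\bar p)\}$ if $p+\bar p\neq0$, and $G=\{-\frac12,\frac12\}$ otherwise. For even $N$, we have $G=\{0\}$ if $|p+\bar p|<R$, and $G=\{-\sgn(p+\bar p)\}$ if $|p+\bar p|>R$. If $|p+\bar p|=R$, then $G$ is the union of these two sets.
\item[(iii)] Let $\Delta\geqslant1$ and suppose that the fields are outside the domain-wall region. If $p+\bar p\neq0$, then $G=\{-\frac N2\sgn(p+\bar p)\}$. If $p+\bar p=0$, then $G=\{-\frac N2,\frac N2\}$ for $|p|<\omega/2$, and $G$ contains all magnetisations for $|p|=\omega/2$.
\end{enumerate}
\end{theorem}

Part (iii) is included for completeness. It follows from the standard argument behind the kink ground states of the ferromagnetic chain \cite{ASW95}.

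\section{A raising operator}
\label{sec:X}

In this section, we express $\E_\nu-\E_\mu$ through an explicit function $c(\mu+\nu)$ and two matrix elements. We then relate $c(m)$ to $\kappa_m$.

\subsection{The commutation relation}

Let $f:\mathbb Z\to\mathbb R$ be the solution of the recurrence
\begin{equation}
\label{eqn:Rec}
f(l+1)+f(l-1)=2\Delta f(l)
\end{equation}
with $f(0)=1$ and $f(1)=\Delta-2p$. We define two further solutions by
\begin{equation}
g(l)=f(l+1)-\Delta f(l)=\Delta f(l)-f(l-1),\qquad c(l)=2\bar pf(l)-g(l).
\end{equation}
Every solution $F$ of \eqref{eqn:Rec} obeys $F(l+j)+F(l-j)=2T_j(\Delta)F(l)$, where $T_j$ is the Chebyshev polynomial of the first kind. Indeed, both sides solve the recurrence in $j$, and they agree for $j=0,1$. Consequently,
\begin{equation}
\label{eqn:Sum}
\sum_{i=0}^{k-1}F(l-k+1+2i)=u_kF(l),\qquad u_k=\sum_{i=0}^{k-1}T_{|2i-k+1|}(\Delta).
\end{equation}
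We have $u_1=1$, and $u_k>0$ for all $k\geqslant1$ if $\Delta\geqslant1$.

With $\sigma^+=|\up\rangle\langle\dn|$, the raising operator is
\begin{equation}
X=\sum_{j=1}^Nf(h_{j-1})\,\sigma_j^+ .
\end{equation}
It maps $V_\mu$ to $V_{\mu+1}$. It commutes with $\sigma_N^+$, because none of $h_0,\dots,h_{N-1}$ involves the last site.

\begin{lemma}
\label{lem:Comm}
On $V_\mu$, we have $[H,X]=c(2\mu+1)\,\sigma_N^+$.
\end{lemma}
\begin{proof}
Up to an additive constant, $H=\sum_{j=1}^{N-1}b_j+p\sigma_1^z+\bar p\sigma_N^z$. Here, $b_j$ acts on the sites $j,j+1$ by
\begin{equation}
\label{eqn:Bond}
b|\up\up\rangle=b|\dn\dn\rangle=0,\qquad b|\up\dn\rangle=\Delta|\up\dn\rangle-|\dn\up\rangle,\qquad b|\dn\up\rangle=\Delta|\dn\up\rangle-|\up\dn\rangle .
\end{equation}
Since $b_j$ conserves $\sigma_j^z+\sigma_{j+1}^z$, it commutes with all terms of $X$ except for $Y=f(h_{j-1})\sigma_j^++f(h_j)\sigma_{j+1}^+$. On the configurations with $h_{j-1}=l$, we find $[b_j,Y]|\up\up\rangle=0$ and
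\begin{align*}
[b_j,Y]|\dn\dn\rangle&=\bigl(\Delta f(l)-f(l-1)\bigr)|\up\dn\rangle+\bigl(\Delta f(l-1)-f(l)\bigr)|\dn\up\rangle=g(l)|\up\dn\rangle-g(l-1)|\dn\up\rangle,\\
[b_j,Y]|\dn\up\rangle&=\bigl(f(l+1)-\Delta f(l)\bigr)|\up\up\rangle=g(l)|\up\up\rangle,\\
[b_j,Y]|\up\dn\rangle&=\bigl(f(l)-\Delta f(l+1)\bigr)|\up\up\rangle=-g(l+1)|\up\up\rangle .
\end{align*}
Hence, $[b_j,X]=g(h_{j-1})\sigma_j^+-g(h_j)\sigma_{j+1}^+$. The sum over $j$ telescopes. Adding the boundary terms, we obtain
\[
[H,X]=\bigl(g(0)+2pf(0)\bigr)\sigma_1^++c(h_{N-1})\sigma_N^+ .
\]
The first coefficient vanishes because $g(0)=-2p$. Finally, a configuration of $V_\mu$ with $s_N=\dn$ has $h_{N-1}=2\mu+1$.
\end{proof}

From now on, for two magnetisations $\mu<\nu$, we use the integers
\begin{equation}
k=\nu-\mu,\qquad m=\mu+\nu .
\end{equation}

\begin{proposition}
\label{prop:Key}
We have
\begin{equation}
\label{eqn:Key}
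(\E_\nu-\E_\mu)\,\langle\phi_\nu|X^k|\phi_\mu\rangle=u_k\,c(m)\,\langle\phi_\nu|\sigma_N^+X^{k-1}|\phi_\mu\rangle .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Comm} and \eqref{eqn:Sum}, we have on $V_\mu$
\[
[H,X^k]=\sum_{i=0}^{k-1}X^{k-1-i}[H,X]X^i=\sum_{i=0}^{k-1}c(2\mu+1+2i)\,\sigma_N^+X^{k-1}=u_k\,c(m)\,\sigma_N^+X^{k-1}.
\]
It remains to take the matrix element between $\langle\phi_\nu|$ and $|\phi_\mu\rangle$.
\end{proof}

In general, $f$ changes sign, so that the signs of the matrix elements in \eqref{eqn:Key} are not evident. Sections~\ref{sec:Neighbours} and~\ref{sec:All} deal with this difficulty.

\subsection{The tridiagonal matrices}

The Perron--Frobenius theorem also applies to $J_m$. Its lowest eigenvalue is simple and has a positive eigenvector. Hence, $\kappa_m$ is real-analytic. By first-order perturbation theory, it is strictly increasing in $p$ and in $\bar p$, for every $m\in\mathbb Z$.

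\begin{lemma}
\label{lem:Sign}
Let $m\geqslant0$. If $f(0),\dots,f(m)$ are positive, then $\sgn\kappa_m=\sgn c(m)$. Otherwise, $\kappa_m>0$.
\end{lemma}
\begin{proof}
The matrix $J_m$ maps $(f(0),\dots,f(m))^t$ to $(0,\dots,0,-c(m))^t$. Taking the scalar product with the positive eigenvector of $J_m$ gives the first statement.

For the second one, let $l$ be the smallest positive integer with $f(l)\leqslant0$, so that $l\leqslant m$. The vector $v=(f(0),\dots,f(l-1),0,\dots,0)^t$ obeys $v^tJ_mv=f(l-1)f(l)\leqslant0$. It has a vanishing entry, and is therefore not a lowest eigenvector. Hence, the lowest eigenvalue is negative.
\end{proof}

For example, if $\Delta\geqslant1$ and $p=-\bar p=\pm\omega/2$, then $f(l)=q^{\mp l}$ and $c$ vanishes identically. It follows that
\begin{equation}
\label{eqn:Kink}
\kappa_m(\pm\omega/2,\mp\omega/2)=0\quad\text{for all }m\in\mathbb Z .
\end{equation}

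\begin{lemma}
\label{lem:Connected}
Let $m\geqslant0$. In the space $\mathbb R^3$ of the parameters $(\Delta,p,\bar p)$, the sets $\{\kappa_m>0\}$ and $\{\kappa_m<0\}$ are connected, and $\{\kappa_m=0\}$ is a connected real-analytic surface.
\end{lemma}
\begin{proof}
For $m=0$, these sets are two half-spaces and a plane. For $m\geqslant1$, we have $\partial_\Delta J_m=\operatorname{diag}(1,2,\dots,2,1)$, and thus $\partial_\Delta\kappa_m\leqslant-1$. For given $(p,\bar p)$, the function $\kappa_m$ has therefore exactly one zero in $\Delta$. By the implicit function theorem, this zero is a real-analytic function on $\mathbb R^2$. The three sets are its graph and the regions below and above the graph.
\end{proof}

\begin{proposition}
\label{prop:Delta}
In the critical and domain-wall regions, $\sgn\kappa_m=\sgn(m-2\delta)$ for all $m\in\mathbb Z$.
\end{proposition}
\begin{proof}
Reversing both fields reverses $\delta$. We may thus assume $m\geqslant0$. In the critical region, we have
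\[
f(l)=\frac{\cos(\gamma l+\alpha)}{\cos\alpha},\qquad c(m)=\frac{\sin\gamma\,\sin(\gamma m+\alpha+\bar\alpha)}{\cos\alpha\cos\bar\alpha},
\]
and $\gamma m+\alpha+\bar\alpha=\gamma(m-2\delta)$. If $\gamma m+\alpha<\pi/2$, then $f(0),\dots,f(m)$ are positive and $|\gamma(m-2\delta)|<\pi$. The claim follows from Lemma~\ref{lem:Sign}. If $\gamma m+\alpha\geqslant\pi/2$, then $m-2\delta>0$. Moreover, the first $l\geqslant0$ with $\gamma l+\alpha\geqslant\pi/2$ satisfies $f(l)\leqslant0$, because $\gamma<\pi$. The lemma gives $\kappa_m>0$.

In the domain-wall region, we may assume $p<0<\bar p$. For $\Delta>1$, we have
\[
f(l)=\frac{\sinh(\xi-\eta l)}{\sinh\xi},\qquad c(m)=-\frac{\omega\sinh(\eta(m-2\delta))}{\sinh\xi\sinh\bar\xi},
\]
with $\xi<0<\bar\xi$. For $\Delta=1$, we have $f(l)=1-2pl$ and $c(m)=-4p\bar p(m-2\delta)$. In both cases, $f(l)>0$ for $l\geqslant0$, and Lemma~\ref{lem:Sign} applies.
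\end{proof}

\section{Level crossings and the phase diagram}
\label{sec:Neighbours}

In this section, we prove the cases (i) and (ii) of Theorem~\ref{thm:Order} and deduce Theorem~\ref{thm:Phase}. By \eqref{eqn:Sym}, both sides of \eqref{eqn:Order} change sign under $(\mu,\nu,p,\bar p)\mapsto(-\nu,-\mu,-p,-\bar p)$. In all parts of the proof of Theorem~\ref{thm:Order}, we therefore assume $m\geqslant0$.

\subsection{Level crossings}

\begin{lemma}
\label{lem:Crossing}
Let $\nu=\mu+1$ and $m=2\mu+1\geqslant0$. If $\E_\nu=\E_\mu$, then $\kappa_m=0$.
\end{lemma}
\begin{proof}
For $k=1$, the matrix element on the right-hand side of \eqref{eqn:Key} is $\langle\phi_\nu|\sigma_N^+|\phi_\mu\rangle$, which is positive. Hence, $c(m)=0$. By Lemma~\ref{lem:Sign}, it remains to show that $f(0),\dots,f(m)$ are positive.

Lemma~\ref{lem:Comm} now gives $HX=XH$ on $V_\mu$. The co-vector $\langle\phi_\nu|X$ thus solves the eigenvalue equation on $V_\mu$ for the simple eigenvalue $\E_\mu=\E_\nu$. Hence, $\langle\phi_\nu|X=\vartheta\langle\phi_\mu|$ for some real $\vartheta$. Let $d=N/2-\mu\geqslant1$. For $0\leqslant l\leqslant m$, we consider the configuration
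\[
s=\up^{\,l}\,(\dn\up)^{d-1}\,\dn\,\up^{\,m-l}.
\]
It has length $2d+m-1=N$ and magnetisation $\mu$, and each of its down steps starts at height $l$. Therefore,
\[
\vartheta\,\phi_\mu(s)=\langle\phi_\nu|X|s\rangle=f(l)\sum_{j=1}^N\langle\phi_\nu|\sigma_j^+|s\rangle .
\]
The sum on the right-hand side is positive, so that $\sgn f(l)=\sgn\vartheta$ for $l=0,\dots,m$. Since $f(0)=1$, all these values are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Order}, cases (i) and (ii)]
We start with the line $\Delta=1$, $p=0$. On this line, $f$ is identically one and $c(m)=2\bar p$. Both matrix elements in \eqref{eqn:Key} are positive. Hence, \eqref{eqn:Key} and Lemma~\ref{lem:Sign} give
\begin{equation}
\label{eqn:Line}
\sgn(\E_\nu-\E_\mu)=\sgn\bar p=\sgn\kappa_m .
\end{equation}

\noindent\textit{Case (ii).} By Lemma~\ref{lem:Sign}, $c(m)$ vanishes on the surface $\{\kappa_m=0\}$. So does the left-hand side of \eqref{eqn:Key}. The surface contains the point $(1,0,0)$, near which $\langle\phi_\nu|X^k|\phi_\mu\rangle$ is positive. Thus, $\E_\nu-\E_\mu$ vanishes on a non-empty open subset of the surface. By analyticity and Lemma~\ref{lem:Connected}, it vanishes on the whole surface.

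\medskip
\noindent\textit{Case (i).} By Lemma~\ref{lem:Crossing}, the continuous function $\E_{\mu+1}-\E_\mu$ has no zero in the connected sets $\{\kappa_m>0\}$ and $\{\kappa_m<0\}$. Its sign is therefore constant on each of them, and is given by \eqref{eqn:Line}. The remaining points are covered by case (ii).
\end{proof}

\subsection{The phase diagram}

\begin{proof}[Proof of Theorem~\ref{thm:Phase}]
\textit{Part (i).} By Theorem~\ref{thm:Order}(i) and Proposition~\ref{prop:Delta}, the difference $\E_{\mu+1}-\E_\mu$ has the sign of $\mu+\frac12-\delta$. This gives the claim.

\medskip
\noindent\textit{Part (ii).} In a positive semi-definite matrix, every non-zero row has a positive diagonal entry. Consequently,
\begin{equation}
\label{eqn:Diagonal}
\kappa_m>0\quad\text{if $m\geqslant1$ and $J_m$ has a non-positive diagonal entry.}
\end{equation}
For $\Delta\leqslant0$, we obtain $\kappa_m>0>\kappa_{-m}$ for all $m\geqslant2$. By Theorem~\ref{thm:Order}(i), the minimum of $\E_\mu$ is attained only at $|\mu|\leqslant1$. The signs of $\kappa_0$ and $\kappa_{\pm1}$, given in \eqref{eqn:Kappa01}, decide between the remaining sectors.

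\medskip
\noindent\textit{Part (iii).} By spin reversal, we may assume $p+\bar p\leqslant0$. Outside the domain-wall region, this implies $p,\bar p\leqslant\omega/2$. We can therefore choose $t$ with $p\leqslant t\leqslant-\bar p$ and $|t|\leqslant\omega/2$. Let $P_j^\up$ and $P_j^\dn$ be the projectors onto the two spin states at the site $j$. We have
\begin{equation}
\label{eqn:Squares}
H-\E_{N/2}=\sum_{j=1}^{N-1}\bigl(b_j+t(\sigma_j^z-\sigma_{j+1}^z)\bigr)+2(t-p)P_1^\dn-2(t+\bar p)P_N^\dn .
\end{equation}
Each bulk term annihilates parallel spins and has the eigenvalues $\Delta\pm\sqrt{1+4t^2}\geqslant0$ on antiparallel spins. Thus, all terms are positive semi-definite, and $N/2\in G$.

If $p+\bar p<0$, then one of the boundary terms is non-zero. Its expectation value in $|\phi_\mu\rangle$ is positive for each $\mu<N/2$. If $p+\bar p=0$, then $t=p$ and both boundary terms vanish. For $|p|<\omega/2$, the bulk terms are positive definite on antiparallel spins, so that $G=\{-N/2,N/2\}$. For $|p|=\omega/2$, all $\E_\mu$ coincide by \eqref{eqn:Kink} and Theorem~\ref{thm:Order}(ii).
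\end{proof}

\section{The ordering of arbitrary sectors}
\label{sec:All}

In this section, we prove the cases (iii) and (iv) of Theorem~\ref{thm:Order}. Each of them rests on a family of inequalities for the components of the vectors $|\phi_\mu\rangle$.

The exchange of two antiparallel spins $s_j,s_{j+1}$ changes the height $h_j$ by $\pm2$ and leaves all other heights fixed. We call it a \emph{flip} at $j$ and denote the resulting path by $h^j$. An upward flip turns $\dn\up$ into $\up\dn$.

\begin{lemma}
\label{lem:Valley}
Let $h,h'$ be paths with $h_N\geqslant h'_N$. Unless $h\geqslant h'$ pointwise, $h$ admits an upward flip at some $j$ with $h_j<h'_j$.
\end{lemma}
\begin{proof}
Among the $j$ with $h_j<h'_j$, choose one for which $h_j$ is minimal. Then $0<j<N$. If $h_{j\pm1}=h_j-1$, then $h_{j\pm1}<h'_j-1\leqslant h'_{j\pm1}$, which contradicts the minimality. Hence, $h_{j-1}=h_{j+1}=h_j+1$.
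\end{proof}

\subsection{The case $\Delta\leqslant0$}

The paths form a distributive lattice under the pointwise maximum $\vee$ and minimum $\wedge$. For a path with $h_N=2\mu$, we write $\phi(h)$ for the corresponding component of $|\phi_\mu\rangle$. The next lemma is a spin-chain version of the FKG lattice condition for the height function of the six-vertex model (see, for example, \cite{GP19}). We give a direct proof.

\begin{lemma}
\label{lem:FKG}
If $\Delta\leqslant0$, then $\phi(h)\phi(h')\leqslant\phi(h\vee h')\phi(h\wedge h')$ for all paths $h,h'$.
\end{lemma}
\begin{proof}
We fix the end points $h_N\geqslant h'_N$ and maximise the ratio
\[
\rho(h,h')=\frac{\phi(h)\phi(h')}{\phi(h\vee h')\phi(h\wedge h')}.
\]
Among the maximisers, we choose one for which $\sum_jh_j$ is largest. It suffices to show that $h\geqslant h'$, since then $\rho(h,h')=1$.

Let $r_j(h)=\phi(h^j)/\phi(h)$ if $h$ admits a flip at $j$, and $r_j(h)=0$ otherwise. We claim that
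\begin{equation}
\label{eqn:Local}
r_j(h)+r_j(h')\leqslant r_j(h\vee h')+r_j(h\wedge h'),\qquad j=1,\dots,N-1 .
\end{equation}
Suppose first that $h_j<h'_j$, so that $h_j\leqslant h'_j-2$. A flip of $h$ at $j$ then flips $h\wedge h'$ and fixes $h\vee h'$, and a flip of $h'$ does the opposite. Since no flip increases $\rho$, we have
\begin{equation}
\label{eqn:Local2}
r_j(h)\leqslant r_j(h\wedge h'),\qquad r_j(h')\leqslant r_j(h\vee h').
\end{equation}
The case $h_j>h'_j$ is symmetric. If $h_j=h'_j$, then an upward flip of one path flips only $h\vee h'$, and a downward flip only $h\wedge h'$. This gives \eqref{eqn:Local} in the same way, unless both paths can be flipped in the same direction. Suppose that this direction is upward, and abbreviate the four terms of \eqref{eqn:Local} by $a,a',A,A'$. The single flips give $a,a'\leqslant A$. The simultaneous flip changes both $h\vee h'$ and $h\wedge h'$, and gives $aa'\leqslant AA'$. From $(A-a)(A-a')\geqslant0$, we obtain
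\[
A(a+a')\leqslant A^2+aa'\leqslant A(A+A').
\]
For downward flips, the roles of $A$ and $A'$ are exchanged. This proves \eqref{eqn:Local}.

The eigenvalue equation reads $\sum_jr_j(h)=U(h)-\E_{h_N/2}$, where
\[
U(h)=-\frac\Delta4\sum_{j=1}^{N-1}\bigl((h_{j+1}-h_{j-1})^2-2\bigr)+ph_1+\bar p(h_N-h_{N-1})
\]
is the diagonal entry of $H$. For real $y,y',z,z'$, the rearrangement inequality gives
\[
(y\vee y'-z\vee z')^2+(y\wedge y'-z\wedge z')^2\leqslant(y-z)^2+(y'-z')^2 .
\]
As $\Delta\leqslant0$, it follows that $U(h)+U(h')\geqslant U(h\vee h')+U(h\wedge h')$. The paths $h\vee h'$ and $h\wedge h'$ lie in the sectors of $h$ and $h'$, respectively. Hence, the sum over $j$ of the left-hand sides of \eqref{eqn:Local} is at least the sum of the right-hand sides. We conclude that \eqref{eqn:Local} is an equality for each $j$.

If $h\geqslant h'$ fails, then Lemma~\ref{lem:Valley} provides an upward flip of $h$ at some $j$ with $h_j<h'_j$. At this $j$, both relations \eqref{eqn:Local2} are equalities. Thus, $\rho(h^j,h')=\rho(h,h')$, which contradicts the choice of $h$.
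\end{proof}

\begin{proposition}
\label{prop:Monotone}
If $\Delta\leqslant0$ and $\mu<\nu$, then $\E_\nu-\E_\mu$ is non-decreasing in $p$ and in $\bar p$.
\end{proposition}
\begin{proof}
We use the four functions theorem of Ahlswede and Daykin \cite{AD78}: if non-negative functions on a finite distributive lattice satisfy $F_1(h)F_2(h')\leqslant F_3(h\vee h')F_4(h\wedge h')$ for all $h,h'$, then $(\sum F_1)(\sum F_2)\leqslant(\sum F_3)(\sum F_4)$. Let $F_1,\dots,F_4$ be equal to $\phi(h)^2$ on the paths with
\[
(h_1,h_N)=(-1,2\nu),\quad(1,2\mu),\quad(1,2\nu),\quad(-1,2\mu),
\]
respectively, and zero elsewhere. The hypothesis holds by Lemma~\ref{lem:FKG}. With $z_\mu=\langle\phi_\mu|\sigma_1^z|\phi_\mu\rangle$, the conclusion is $(1-z_\nu)(1+z_\mu)\leqslant(1+z_\nu)(1-z_\mu)$, that is, $z_\mu\leqslant z_\nu$. Since $\partial_p\E_\mu=z_\mu$, this proves the statement for $p$. The statement for $\bar p$ follows from \eqref{eqn:Sym}.
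\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Order}, case (iii)]
We use induction on $m\geqslant0$, for all lengths and fields at once.

\medskip
\noindent\textit{Step 1: $m=0,1$.} We move the fields along the line $(p+t,\bar p+t)$, $t\in\mathbb R$. By \eqref{eqn:Kappa01}, both $\kappa_0$ and $\kappa_1$ are affine functions of $t$ with positive slope. The function $D(t)=\E_\nu-\E_\mu$ is the sum of the differences $\E_{\lambda+1}-\E_\lambda$ with $2\lambda+1=m-k+1,m-k+3,\dots,m+k-1$. All of them are non-decreasing in $t$. One of them has $2\lambda+1\in\{0,1\}$, and it changes sign by case (i). Hence, $D$ is non-decreasing, non-constant and analytic, and therefore strictly increasing. By case (ii), it vanishes at the zero of $\kappa_m$. This proves \eqref{eqn:Order}.

\medskip
\noindent\textit{Step 2: $m\geqslant2$.} By \eqref{eqn:Diagonal}, we have to show that $\E_\nu>\E_\mu$. We note that $N\geqslant3$ and $\mu=m-\nu>-N/2$, so that both sectors contain configurations with $s_1=\up$. As $p\to-\infty$, the quantity $\E_\mu-p$ tends to the lowest eigenvalue of the compression of $H-p$ to the span of these configurations. This compression is the Hamiltonian of $N-1$ sites with the fields $p'=-\Delta/2$ and $\bar p$, in the sector $\mu-\frac12$. Denoting its lowest energies by $\E'$, we obtain from Proposition~\ref{prop:Monotone}
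\[
\E_\nu-\E_\mu\geqslant\lim_{p\to-\infty}(\E_\nu-\E_\mu)=\E'_{\nu-1/2}-\E'_{\mu-1/2}.
\]
By the induction hypothesis, the right-hand side has the sign of $\kappa_{m-1}(p',\bar p)$. This is positive by \eqref{eqn:Diagonal}, because $\Delta-2p'=2\Delta\leqslant0$.
\end{proof}

\subsection{The case $\Delta\geqslant1$}

Here, the main task is to show that the matrix elements in \eqref{eqn:Key} are positive in the domain-wall region. For a function of the configuration, let $\tau_j$ be the operator that exchanges the arguments $s_j$ and $s_{j+1}$. The proof of the next lemma uses positivity with respect to link patterns, an idea that Nachtergaele, Spitzer and Starr applied to the ferromagnetic chain \cite{NSS04}.

\begin{lemma}
\label{lem:Cone}
Let $\Delta\geqslant1$, $p<-\omega/2$ and $\bar p>\omega/2$. Let $\{j,j+1\}$, $j\in I$, be disjoint pairs of sites, and let $s$ be a configuration of $V_\mu$ with $s_js_{j+1}=\dn\up$ for all $j\in I$. Then
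\[
\Bigl(\prod_{j\in I}(\tau_j-1)\,\phi_\mu\Bigr)(s)\geqslant0 .
\]
\end{lemma}
\begin{proof}
Let $|\zeta\rangle=|\up\dn\rangle-q|\dn\up\rangle$, and let $e_j$ act as $e=-q^{-1}|\zeta\rangle\langle\zeta|$ on the sites $j,j+1$. The identity \eqref{eqn:Squares} holds for all fields and all $t$. For $t=-\omega/2$, it shows that, up to an additive constant,
\[
-H=\sum_{j=1}^{N-1}e_j+(-2p-\omega)P_1^\up+(2\bar p-\omega)P_N^\dn .
\]
Both boundary coefficients are positive.

A \emph{link pattern} $L$ consists of non-crossing arcs that pair some of the sites, and of a spin at each unpaired site. We require that no unpaired site lies below an arc. The co-vector $\langle L|$ is the tensor product of one factor $\langle\zeta|$ for each arc and one factor $\langle\up|$ or $\langle\dn|$ for each unpaired site. The terms of $-H$ act on it as follows.
\begin{itemize}
\item If an arc joins $j$ and $j+1$, then $\langle L|e_j=-2\Delta\langle L|$.
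\item If $j$ or $j+1$ is the end of some other arc, then $\langle L|e_j=\langle L'|$. Here, $L'$ is obtained by the usual Temperley--Lieb rule. It has an arc between $j$ and $j+1$, and either the former partners of these two sites are joined, or the unpaired spin moves to the only former partner. The coefficient is one because the matrix $\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$ of the components of $|\zeta\rangle$ squares to $-q$ times the identity.
\item If $j$ and $j+1$ are unpaired, we use $\langle\up\up|e=\langle\dn\dn|e=0$, $\langle\dn\up|e=\langle\zeta|$ and $\langle\up\dn|e=\langle\dn\up|-q^{-1}\langle\up\dn|$.
\item The projector $P_1^\up$ fixes or annihilates $\langle L|$ if the site $1$ is unpaired. Otherwise, it replaces the arc at this site by $\up$ at its left end and $\dn$ at its right end. The same holds for $P_N^\dn$ and the site $N$.
\end{itemize}
Negative coefficients thus occur only in front of $\langle L|$ itself. For a large constant $C$, the operator $C-H$ is positive definite, and each $\langle L|(C-H)$ is a non-negative combination of link-pattern co-vectors. Hence, $C-H$ preserves the closed cone of the real vectors $|v\rangle\in V_\mu$ with $\langle L|v\rangle\geqslant0$ for all $L$.

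This cone contains the vector $|v\rangle$ with the positive components $q^{(h_1+\dots+h_N)/2}$. Indeed, a pattern with an arc has an arc between two neighbouring sites, and the corresponding factor $\langle\zeta|$ annihilates $|v\rangle$. As $n\to\infty$, the vectors $(C-\E_\mu)^{-n}(C-H)^n|v\rangle$ tend to a positive multiple of $|\phi_\mu\rangle$, which therefore belongs to the cone.

Choosing the pattern with the arcs $\{j,j+1\}$, $j\in I'$, and the spins of $s$ elsewhere, we obtain $(\prod_{j\in I'}(\tau_j-q)\phi_\mu)(s)\geqslant0$ for each $I'\subseteq I$. The lemma follows by expanding the product of the factors $\tau_j-1=(\tau_j-q)+(q-1)$, since $q\geqslant1$.
\end{proof}

\begin{proposition}
\label{prop:Positive}
Let $\Delta\geqslant1$, $p<-\omega/2$, $\bar p>\omega/2$ and $m\geqslant0$. Then both matrix elements in \eqref{eqn:Key} are positive.
\end{proposition}
\begin{proof}
\textit{Step 1: A sum over words.} Suppose that $s'$ is obtained from $s$ by raising the spins at the sites $j_1<\dots<j_k$. The entry $\langle s'|X^k|s\rangle$ is a sum over the orders in which they are raised. Raising the rightmost spin after $i$ of the others contributes $f(h_{j_k-1}(s)+2i)$ and does not affect the other factors. By \eqref{eqn:Sum} and induction on $k$, we obtain
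\begin{equation}
\label{eqn:Xk}
\langle s'|X^k|s\rangle=u_1\cdots u_k\prod_{a=1}^kf\bigl(h_{j_a-1}(s)+a-1\bigr).
\end{equation}
We encode the pair by the word $w=(s+s')/2\in\{-1,0,1\}^N$, with the partial sums $\bar h_j=w_1+\dots+w_j$ and $\bar h_0=0$. The words that occur are those with $k$ zeros and $\bar h_N=m$. Replacing the zeros by $\pm1$ gives back the configurations $w^+=s'$ and $w^-=s$. With
\[
W(w)=\phi_\nu(w^+)\,\phi_\mu(w^-)\prod_{j:\,w_j=0}f(\bar h_j),
\]
the formula \eqref{eqn:Xk} yields
\begin{equation}
\label{eqn:Words}
\begin{aligned}
\langle\phi_\nu|X^k|\phi_\mu\rangle&=u_1\cdots u_k\sum_wW(w),\\
f(m)\,\langle\phi_\nu|\sigma_N^+X^{k-1}|\phi_\mu\rangle&=u_1\cdots u_{k-1}\sum_{w:\,w_N=0}W(w).
\end{aligned}
\end{equation}

We have $f(l)+f(-l)=2T_l(\Delta)>0$. The difference $f(l)-f(-l)$ solves \eqref{eqn:Rec} with the values $0$ and $-4p>0$ at $l=0,1$. As $\Delta\geqslant1$, it is positive for $l\geqslant1$. Hence,
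\begin{equation}
\label{eqn:Dominate}
f(l)>|f(-l)|\quad\text{for all }l\geqslant1 .
\end{equation}
In particular, $f(m)>0$.

\medskip
\noindent\textit{Step 2: Reflection of excursions.} An \emph{excursion} of $w$ is a block of sites $a+1,\dots,b$ with $b\geqslant a+2$, $\bar h_a=\bar h_b=0$ and $\bar h_j\neq0$ for $a<j<b$. We call two words equivalent if they differ by reversing the signs of the letters in some of their excursions. Both sums in \eqref{eqn:Words} run over unions of equivalence classes. It therefore suffices to show that the sum of $W$ over each class is positive.

We label the words of a class with $n$ excursions by $\epsilon\in\{0,1\}^n$, where $\epsilon_i=1$ if the $i$-th excursion lies above zero. Since $m\geqslant0$, we have $\bar h_j\geqslant0$ outside the excursions. Thus,
\[
W=K\,\phi_\nu(w^+)\,\phi_\mu(w^-)\prod_{i=1}^nF_i(\epsilon_i),
\]
where $K>0$ depends only on the class, and $F_i$ is the product of the factors $f(\bar h_j)$ from the $i$-th excursion. By \eqref{eqn:Dominate}, we have $F_i(1)>0$ and $F_i(0)+F_i(1)>0$.

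Next, we write $\phi_\mu(w^-)$ as a multilinear polynomial in $\epsilon$. The coefficient of $\prod_{i\in A}\epsilon_i$ is its mixed difference with respect to the variables $\epsilon_i$, $i\in A$, at $\epsilon=0$. Changing $\epsilon_i$ from $0$ to $1$ raises the path of $w^-$ inside the $i$-th block and fixes it elsewhere. By Lemma~\ref{lem:Valley}, this change is a succession of upward flips within that block. We telescope along these flips in each of the disjoint blocks $i\in A$. The mixed difference then becomes a sum of expressions of the form considered in Lemma~\ref{lem:Cone}, and is therefore non-negative. The same argument applies to $\phi_\nu(w^+)$.

Using $\epsilon_i^2=\epsilon_i$, we conclude that $\phi_\nu(w^+)\phi_\mu(w^-)=\sum_AC_A\prod_{i\in A}\epsilon_i$, with $C_A\geqslant0$ and $C_\emptyset>0$. Hence,
\[
\sum_\epsilon W=K\sum_AC_A\prod_{i\in A}F_i(1)\prod_{i\notin A}\bigl(F_i(0)+F_i(1)\bigr)>0 .\qedhere
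\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Order}, case (iv)]
We distinguish three situations, and exchange $p$ and $\bar p$ if necessary.

First, suppose that $|p|\leqslant\omega/2$. Then $q^{-1}\leqslant f(1)\leqslant q$, so that $f(l)$ is a convex combination of $q^l$ and $q^{-l}$. Hence, $f$ is positive on $\mathbb Z$, and both matrix elements in \eqref{eqn:Key} are positive. By Lemma~\ref{lem:Sign}, we obtain $\sgn(\E_\nu-\E_\mu)=\sgn c(m)=\sgn\kappa_m$.

Second, suppose that $p<-\omega/2$ and $\bar p>\omega/2$. The same conclusion follows from Proposition~\ref{prop:Positive}, since $f(l)>0$ for $l\geqslant0$.

Third, suppose that $|p|,|\bar p|>\omega/2$ and that the two fields have the same sign. By \eqref{eqn:Kink} and the strict monotonicity in the fields, every $\kappa_l$, $l\in\mathbb Z$, has this sign. By case (i), so do all differences $\E_{\lambda+1}-\E_\lambda$, and hence so does $\E_\nu-\E_\mu$.
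\end{proof}

\section{The combinatorial point}
\label{sec:Comb}

We now return to the parameters \eqref{eqn:Comb}. Let $\mu_N=0$ for even $N$, and $\mu_N=\frac12$ for odd $N$. The only input from \cite{HL21} is its Theorem 1, according to which $E_0=\E_{\mu_N}$ for all $x>0$.

\begin{proof}[Proof of Theorem~\ref{thm:Special}]
In the parameterisation \eqref{eqn:DeltaCrit}, we have $\gamma=2\pi/3$ and
\[
\tan\alpha=\frac{1-2x}{\sqrt3},\qquad\tan\bar\alpha=\frac{1-2x^{-1}}{\sqrt3}.
\]
The addition formula gives $\tan(\alpha+\bar\alpha)=-\sqrt3$ for all real $x\neq0$. Hence, $\alpha+\bar\alpha$ is constant on each of the half-lines $x>0$ and $x<0$. Its values at $x=1$ and $x=-1$ are $-\pi/3$ and $2\pi/3$. We obtain
\begin{equation}
\delta=\tfrac14\quad\text{for }x>0,\qquad\delta=-\tfrac12\quad\text{for }x<0 .
\end{equation}
By Theorem~\ref{thm:Order}(iii) and Proposition~\ref{prop:Delta}, the energies $\E_\mu$ are ordered like the distances $|\mu-\delta|$. This gives the four orderings in the theorem. For $x>0$, the minimum is attained only at $\mu=\mu_N$. Since $\E_{\mu_N}=E_0$ is simple within its sector, part (i) follows.

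It remains to show that $E_0$ is not the lowest eigenvalue for $x<0$. The determinant of $H-E_0$ on $V_{\mu_N}$ is a Laurent polynomial in $x$ that vanishes for $x>0$. Therefore, $E_0$ is an eigenvalue on $V_{\mu_N}$ for all $x\neq0$. For odd $N$ and $x<0$, we conclude that $E_0\geqslant\E_{1/2}>\E_{-1/2}$.

For even $N$, consider the set of all $x<0$ with $E_0=\E_0$. It is closed in the half-line by continuity. It is also open, because $\E_0$ is separated from the other eigenvalues on $V_0$. As $x\to-\infty$, we have $E_0\to+\infty$. On the other hand, $\E_0$ is at most the mean diagonal entry of $H$ on $V_0$, which does not depend on the fields. The set is thus not the whole half-line. Hence, it is empty, and $E_0>\E_0$ for all $x<0$.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

We have determined the magnetisation and the degeneracy of the ground state of the open XXZ chain for every length, every real anisotropy and all real diagonal boundary fields. For the family \eqref{eqn:Comb}, the parameter $\delta$ stays at $\frac14$ for all $x>0$. This explains why the special eigenvalue never meets the lowest level of another sector.

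One case of \eqref{eqn:Order} is not settled here: two non-neighbouring sectors with $0<\Delta<1$, lying on opposite sides of $\delta$ at unequal distances. It plays no role for the ground state. We expect \eqref{eqn:Order} to hold in this case as well. A proof would need a new argument, since Lemma~\ref{lem:FKG} uses $\Delta\leqslant0$ and Lemma~\ref{lem:Cone} uses that $q$ is real.

\end{document}
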